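# Finite-size-scaling analysis of the XY universality class just above two dimensions: The correlation-length exponent to order $(d-2)^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the critical exponents of the XY universality class in $d=2+\epsilon$ dimensions beyond the known leading behavior $1/\nu\simeq2\sqrt\epsilon$. The model is placed on a slab whose $\epsilon$ transverse directions have a finite size $L$. At long distances the slab is an ordinary planar Coulomb gas, and the $L$ dependence of its couplings determines the bulk exponents. The vortices are fluctuating $\epsilon$-dimensional surfaces, and we evaluate their fugacity to two loops. We obtain $1/\nu$ and the correction exponent $\omega$ through order $\epsilon^{3/2}$, and the dimensions of all operators $e^{iq\theta}$ through order $\epsilon$. The coefficients are series in $1/\sigma$, where $\sigma\simeq\frac12\ln(1/\epsilon)$ is the critical vortex tension. Hence $\nu(d)$ has no pure power expansion in $\sqrt{d-2}$.

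## I. Introduction

Critical exponents can be continued to non-integer values of the dimension $d$. For the XY model, the $4-\epsilon$ expansion controls the upper end of the range $2<d<4$. At the lower end the transition is driven by vortices, which the usual low-temperature expansion does not see.

Nishiyama [1] estimated $\nu(d)$ for $2\le d\le3$ with Novotny's transfer matrix [2], and noticed that $1/\nu$ rises steeply from zero at $d=2$. Later estimates use truncations of the functional renormalization group (RG) [3,4], which are least accurate near $d=2$.

The standard analytical result is $1/\nu\simeq2\sqrt\epsilon$, with $\epsilon=d-2$. It follows from the equations of Nelson and Fisher [5] and Cardy and Hamber [6], who added the dimension of the stiffness to the Kosterlitz-Thouless (KT) flow. Equations of the same order give $\nu=1/(2\sqrt\epsilon)+1/8$ [7], but they omit two terms that enter at the order of the constant. References [4,8] point out that the Cardy-Hamber equations lack a systematic derivation. In particular, a vortex in $d>2$ is no longer a point [8].

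Here we keep the vortices extended. Let $\gamma$ be Euler's constant, and let $\sigma$ be the large root of
$$\sigma-\ln\sigma=\tfrac12\ln(32/\epsilon)-1-2\gamma .\tag{1}$$
Our main results are
$$\frac1\nu+\omega=4\sqrt\epsilon-\epsilon^{3/2}\Big[\sigma+\frac{11}8+\frac7{4\sigma}+O(\sigma^{-2})\Big],\tag{2}$$
$$\omega-\frac1\nu=\epsilon\Big[1-\frac1\sigma-\frac1{\sigma^2}+O(\sigma^{-3})\Big],\tag{3}$$
$$\eta=\frac14+\frac\epsilon8\Big[\sigma+4\ln2-\frac{15}2+O(\sigma^{-2})\Big].\tag{4}$$
These are perturbative results in dimensional regularization, under the assumptions stated in Sec. II A. They are not theorems about a lattice model.

Several of the ingredients are old. The expansion in the dimension of a defect is due to Wallace and Zia [9], who treated the Ising interface in $1+\epsilon$ dimensions. It was extended to higher orders [10], to higher codimension [11], and to closed droplets [12]. Scaling theories of vortex rings in $d=3$ were given in Ref. [13]. We combine such a surface with the long-range vortex interaction and with exact results for the sine-Gordon model.

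Section II constructs the RG equations. Section III solves them and presents checks. Section IV contains a summary and discussions.

## II. Construction of the finite-size renormalization group in $d=2+\epsilon$

### A. Model and slab couplings

We describe the XY model by the action
$$S=\frac{K}2\int d^dx\,(\nabla\theta)^2+\tau\,\mathrm{Area}(\Sigma).\tag{5}$$
The phase $\theta$ winds by $2\pi$ around the oriented vortex surface $\Sigma$, which has dimension $\epsilon$. Curvature terms are irrelevant by power counting.

We put the system on $\mathbb R^2\times T^\epsilon$, where the torus has side $L$. A vortex that wraps the torus looks like a point in the plane. At distances $r\gg L$ the slab is therefore a planar Coulomb gas. We give this gas a cutoff $\rho\propto L$. Its couplings $\kappa$ and $Y$ are defined by writing the weight of an isolated neutral pair as
$$\Big(\frac{Y}{2\pi}\Big)^2\Big(\frac r\rho\Big)^{-2\kappa}\frac{d^2r_1\,d^2r_2}{\rho^4}.\tag{6}$$
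In the absence of smaller vortices, $\kappa=\pi KL^\epsilon$. We also use
$$u=1/\kappa,\qquad x=\kappa-2 .$$
A dot denotes $d/d\ln L$ at fixed bare parameters. By finite-size scaling, the bulk critical point is a fixed point of this flow, with eigenvalues $1/\nu$ and $-\omega$.

We make two assumptions, of the same kind as in Refs. [9–12].

1. The model is continued in $d$ by dimensional regularization of Eq. (5). The sum over vortices is expanded about dilute flat or spherical surfaces of large tension. The fixed point will turn out to lie in this regime.
2. This expansion is renormalizable. That is, at fixed slab couplings the flow is regular in $\epsilon$, and at $\epsilon=0$ it is the flow of the plane. We verify the required cancellations at the order of the loop calculation.

We do not assume that the flow is analytic in $Y$.

### B. Fugacity of a wrapped vortex

First we find the elastic energy. Let the vortex have position $X(z)=\sum_kX_ke^{ikz}\in\mathbb R^2$, with $z\in T^\epsilon$. Integrating out $\theta$ gives the Biot-Savart energy
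$$2\pi^2K\int d^\epsilon z\,d^\epsilon z'\,\det[\delta_{ab}+\partial_aX(z)\cdot\partial_bX(z')]\;G\big(z-z',X(z)-X(z')\big).$$
Here $G$ is the Coulomb propagator with a rotation-invariant cutoff. Its Fourier transform $D$, as a function of the squared momentum $t$, equals $1/t$ below the cutoff. Define $\Lambda$ by
$$g(k)=\int\frac{d^2p}{(2\pi)^2}D(p^2+k^2)=\frac1{2\pi}\ln\frac\Lambda k .$$

In units of $2\pi^2KL^\epsilon$, the determinant contributes $k^2g(k)|X_k|^2$ at quadratic order. The expansion of $G$ contributes $|X_k|^2$ times
$$\frac12\int\frac{d^2p}{(2\pi)^2}\,p^2\,[D(p^2+k^2)-D(p^2)]=-\frac{k^2}2\Big[g(k)+\frac1{4\pi}\Big].$$
Adding the area term, we obtain
$$S_2=\frac12\sum_k s(k)\,k^2|X_k|^2,\qquad s(k)=\tau L^\epsilon+\kappa\Big(\ln\frac\Lambda k-\frac12\Big).\tag{7}$$

Next we need sums over the nonzero modes, which we denote by $\sum'$. With $\vartheta(t)=\sum_{j\in\mathbb Z}e^{-\pi j^2t}$, the identity $\vartheta(t)=t^{-1/2}\vartheta(1/t)$ gives
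$${\sum}'k^{-a}=\frac{(L^2/4\pi)^{a/2}}{\Gamma(1+a/2)}\Big[\frac\epsilon{a-\epsilon}+\frac a2\int_1^\infty\frac{dt}t\,\big(t^{a/2}+t^{(\epsilon-a)/2}\big)(\vartheta^\epsilon-1)\Big].$$
We fix a momentum $\mu$ and the cutoff $\rho$ by
$$(\mu^2L^2/4\pi)^{\epsilon/2}=\Gamma(1+\epsilon/2),\qquad\rho=2e^{-\gamma}/\mu .\tag{8}$$
The prefactor of the bracket, multiplied by $\mu^a$, then equals 1 at both $a=0$ and $a=\epsilon$. Consequently
$${\sum}'1=-1,\qquad{\sum}'\ln(k/\mu)=1/\epsilon+O(\epsilon).\tag{9}$$
The total number of modes, including $k=0$, is zero. The normalization of the measure therefore drops out.

Write $s=s(\mu)$. There are three contributions to the weight of a vortex.

*Classical term.* A flat pair has energy $2[\tau L^\epsilon+\kappa\ln(\Lambda re^\gamma/2)]$. By Eqs. (7) and (8), this equals $2[s+\kappa/2+\kappa\ln(r/\rho)]$.

*One loop.* The Gaussian integral adds to the logarithm of the weight the term
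$$-{\sum}'\ln\frac{k^2s(k)}{2\pi}=\ln\frac{\mu^2s}{2\pi}-\frac2\epsilon+\frac\kappa{\epsilon s}+O(s^{-2}).$$
We have dropped the $O(\epsilon)$ remainder of Eq. (9). It changes the flow only at orders $\epsilon^2$ and $\epsilon/s^2$.

*Two loops.* There are no cubic vertices. The quartic Biot-Savart vertex contributes at order $\kappa/s^2$, so only the area term matters at order $1/s$. Its quartic part is $s[\frac18(\mathrm{tr}H)^2-\frac14\mathrm{tr}H^2]$, with $H_{ab}=\partial_aX\cdot\partial_bX$.

For a later check, let $X$ have $n$ components. Hypercubic symmetry and Eq. (9) give $\langle\partial_aX^i\partial_bX^j\rangle=-\delta_{ab}\delta^{ij}/(\epsilon s)$. By Wick's theorem, the contribution to the logarithm of the weight is
$$-\frac1{\epsilon^2s}\Big[\frac{n\epsilon(n\epsilon+2)}8-\frac{n\epsilon(n+\epsilon+1)}4\Big]=\frac{n^2}{4\epsilon s}+\frac{n(2-n)}{8s}.\tag{10}$$

We now set $n=2$ and compare with Eq. (6). With $C=\ln(\rho^2\mu^2)=\ln4-2\gamma$,
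$$\ln Y=C-s-\frac\kappa2-\frac2\epsilon+\ln s+\frac{\kappa+1}{\epsilon s}+O(s^{-2}).\tag{11}$$
Define the renormalized tension $\sigma$ by
$$\ln Y=C-\sigma-\frac\kappa2+\ln\sigma .\tag{12}$$
Then $\sigma=s+2/\epsilon+O(1/s)$.

Equation (7) gives $\dot s=\epsilon s+\kappa$, and at this order $\dot\kappa=\epsilon\kappa$. Differentiating Eq. (11), we find
$$\frac{\dot Y}Y-\epsilon\ln Y=2-\kappa+\epsilon(1-C-\ln s)-\frac2s+O(s^{-2}).$$
The terms $\kappa/s$ have canceled. Moreover, $\epsilon\ln s+2/s=\epsilon\ln\sigma+O(s^{-2})$. These are the cancellations required by assumption 2. By the same assumption, the remainder vanishes at $\epsilon=0$ once it is expressed through $\sigma$. Thus
$$\frac{\dot Y}Y=2-\kappa+\epsilon\Big[1-\sigma-\frac\kappa2+O(\sigma^{-2})\Big].\tag{13}$$
At $\epsilon=0$ this is the KT fugacity equation. The correction behaves as $\epsilon\ln Y$, and is not analytic in $Y$.

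### C. Screening by closed vortices

Second, we consider the stiffness. Vortices much smaller than $L$ are spheres $S^\epsilon$, which become vortex pairs at $\epsilon=0$. Each sphere changes the bulk inverse stiffness in proportion to its weight and its squared dipole moment. We include in $u$ the spheres of diameter less than $\rho$. Then
$$\dot u=-\epsilon u+P,$$
where $P$ is the contribution of the spheres of diameter $\rho$, per unit logarithm of the size. At $\epsilon=0$ this is Kosterlitz's equation, with $P=Y^2$.

The crossover from spheres to wrapped pairs, at sizes near $L$, is absent at $\epsilon=0$. It amounts to a redefinition of $u$ by $O(\epsilon Y^2)$, up to powers of $\sigma$. This adds only terms of the same order to Eq. (13), which we shall not need.

Only the $\sigma$ dependence of $P/Y^2$ will matter. By Eq. (8), the area of the sphere is
$$\frac{2\pi^{(1+\epsilon)/2}}{\Gamma(\frac{1+\epsilon}2)}\Big(\frac\rho2\Big)^\epsilon=2L^\epsilon[1+O(\epsilon^2)].$$
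To first order in $\epsilon$, its tension factor is therefore $e^{-2\sigma}$, as for two wrapped vortices.

The sphere has $4+2\epsilon$ collective coordinates: $2+\epsilon$ for the center, $1+\epsilon$ for the orientation, and one for the radius. Every other mode gives a factor $\sigma^{-1/2}$, and the total number of modes is zero. The determinant is thus proportional to $\sigma^{2+\epsilon}$. All remaining factors are independent of $\sigma$, up to relative corrections $O(1/\sigma)$. Since $P=Y^2$ at $\epsilon=0$, we conclude that
$$\dot u=-\epsilon u+Y^2\big\{1+\epsilon[\ln\sigma+c+O(1/\sigma)]\big\}.\tag{14}$$
The value of $c$ will drop out.

### D. The planar flow at higher order

Lastly, we need the $\epsilon=0$ flow through quartic order in $x$ and $Y$. Pelissetto and Vicari [14] showed that, up to analytic changes of coordinates, the flow to this order is fixed by a single two-loop invariant. Its value [15] is equivalent to the equation $\dot g=-2g^2-2g^3+\dots$ on the separatrix, where $g\simeq x/2$.

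We may therefore use Zamolodchikov's form of the flow [16], which we write as
$$\dot u=w,\qquad\dot w=(-2x-\kappa w)\,w .\tag{15}$$
Indeed, put $v=2u-1$. Then Eq. (15) conserves $v_0^2=v^2-w(1+v)$, and $\dot v=2(v^2-v_0^2)/(1+v)$. For $v_0=0$ and $g=-v$, this is the required separatrix equation.

It remains to relate $w$ to the fugacity normalized as in Eq. (6). Consider the trajectory that starts at $w=0$, $v=v_0>0$, and put $\delta=v_0/(1+v_0)$. At its starting point $x=-2\delta$ and $Y\to2\pi\lambda\rho^{2\delta}$, where $\lambda$ is the sine-Gordon coupling in the conformal normalization. The soliton mass $M$ obeys the exact relation [16,17]
$$\lambda=\frac{\Gamma(1-\delta)}{\pi\Gamma(\delta)}\left[\frac{\sqrt\pi M}2\,\frac{\Gamma(\frac12+\frac1{2v_0})}{\Gamma(\frac1{2v_0})}\right]^{2\delta}.\tag{16}$$

On the other hand, integrating Eq. (15) gives, with an integration constant $m$,
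$$m\rho=\Big(\frac{v-v_0}{v+v_0}\Big)^{1/(4v_0)}(v^2-v_0^2)^{1/4}.$$
At fixed $v>0$ the right-hand side is analytic in $v_0^2$. So is $M\rho$, because the correlation length is regular across this half of the separatrix [14]. Hence $M/m=\mathrm{const}+O(v_0^2)$. As $\rho\to0$, the same solution gives
$$w\to\frac{4\delta^2}{1-\delta}\Big(\frac{m\rho}{\sqrt{2v_0}}\Big)^{4\delta}.$$

The ratio of gamma functions inside the bracket of Eq. (16) is $(2v_0)^{-1/2}e^{-v_0/4+O(v_0^3)}$. Also $\Gamma(1-\delta)/\Gamma(\delta)=\delta\,e^{2\gamma\delta+O(\delta^3)}$. Therefore
$$\ln\frac w{Y^2}=-\ln(1-\delta)-4\delta\Big[\gamma+\ln\frac{\sqrt\pi M}{2m}\Big]+\delta v_0+\dots=\mathrm{const}\cdot\delta+\frac32\delta^2+\dots$$
Flowing for a fixed time preserves Eq. (15) and shifts $\ln w$ by a multiple of $\delta$. We use this freedom to remove the linear term, so that
$$w=Y^2\big[1+\tfrac38x^2+O(x^3,Y^2)\big].\tag{17}$$
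The coordinate $u$ of Eq. (15) then differs from that of Eq. (14) by $-\frac3{16}xY^2+\dots$. In the $O(\epsilon)$ part of the flow, this only changes $c$ at our accuracy.

## III. Results

### A. Fixed point and the correlation-length exponent

We combine the planar flow (15) with the $O(\epsilon)$ terms of Eqs. (13) and (14). Because $\dot x=\epsilon\kappa$ at $w=0$, Eq. (17) adds $\frac34\epsilon\kappa x$ to $\dot w/w$. The result is
$$\dot u=-\epsilon u+w\{1+\epsilon[\ln\sigma+c+O(\sigma^{-1})]\},\tag{18}$$
$$\dot w/w=-2x-\kappa w+\epsilon\big[2-2\sigma-\kappa+\tfrac34\kappa x+O(\sigma^{-2})\big].\tag{19}$$

Up to powers of $\sigma$, Eq. (18) omits $w$ times terms of orders $\epsilon^2$, $\epsilon w$, $w^2$, $\epsilon x$, $wx$ and $x^3$. Equation (19) omits terms of orders $\epsilon^2$, $\epsilon w$, $w^2$, $\epsilon x^2$ and $wx^2$. Both $w$ and $x$ are of order $\epsilon$ at the fixed point, again up to powers of $\sigma$. The omitted terms therefore do not affect the orders quoted below.

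The fixed point is
$$w_*=\frac\epsilon2+\dots,\qquad\kappa_*=2-\epsilon\Big[\sigma+\frac12+O(\sigma^{-2})\Big].\tag{20}$$
Inserting $Y^2=\epsilon/2$ and $\kappa=2$ into Eq. (12) gives Eq. (1). Thus $Y\to0$ and $\sigma\to\infty$ as $\epsilon\to0$, consistently with assumption 1.

Put $B=1/(\sigma-1)$. Equations (12) and (17) give $d\sigma=-\frac12(1+B)(d\ln w+d\kappa)$ at leading order. In the coordinates $(u,\ln w)$, the stability matrix is
$$\begin{pmatrix}-\epsilon&\dfrac\epsilon{\kappa_*}\Big(1-\dfrac{\epsilon B}2\Big)\\[2mm]\kappa_*^2\,[2-\epsilon(1+B)]&\epsilon B\end{pmatrix}.$$
For example, the $\kappa$ derivative of Eq. (19) is $-2-w_*+\epsilon(B+\frac32)$, and $d\kappa/du=-\kappa^2$. This gives the lower left entry.

The trace and the determinant yield
$$\omega-\frac1\nu=\epsilon\,[1-B+O(\sigma^{-3})],\qquad\frac\omega\nu=4\epsilon-\epsilon^2[2\sigma+3+3B+O(\sigma^{-2})].\tag{21}$$
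The first relation is Eq. (3). Together, the two relations give
$$(1/\nu+\omega)^2=16\epsilon-\epsilon^2[8\sigma+11+14B+O(\sigma^{-2})],$$
which is Eq. (2). Solving for the correlation-length exponent, we arrive at
$$\boxed{\;\frac1\nu=2\sqrt\epsilon-\frac\epsilon2\Big(1-\frac1\sigma-\frac1{\sigma^2}+\dots\Big)-\epsilon^{3/2}\Big(\frac\sigma2+\frac{11}{16}+\frac7{8\sigma}+\dots\Big)+\dots\;}\tag{22}$$

In terms of $\epsilon$ alone, this begins as $2\sqrt\epsilon-\epsilon/2+\epsilon/\ln(1/\epsilon)$. The uncalculated terms of the first series are asymptotically larger than the $\epsilon^{3/2}$ term. They cancel in the sum (2), where the $\epsilon^{3/2}$ term is the leading correction.

The trace also shows how our result relates to earlier work. It has three parts:

- $-\epsilon$ from the dimension of the stiffness;
- $-\epsilon$ from the two-loop planar flow;
- $+\epsilon(1+B)$ from the vortex tension.

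The equations of Refs. [5–7] contain only the first part. A flow analytic in $Y$, taken consistently to this order, contains the first two and would give $1/\nu=2\sqrt\epsilon-\epsilon$. The constant $1/8$ of Ref. [7] agrees with Eq. (22) as $\sigma\to\infty$ only because the second and third parts then cancel.

### B. The exponent $\eta$ and the operators $e^{iq\theta}$

Let $G_q(R)$ be the correlator of $e^{\pm iq\theta}$ on the slab at distance $R\gg L$, and put $\ell=\ln(R/\rho)$. We write $G_q$ as $Z_q^2$ times the correlator of the planar gas. At the fixed point, $Z_q\propto L^{-\Delta_q}$, where $\Delta_q$ is the bulk scaling dimension.

Without vortices, Eq. (9) gives
$$\ln G_q=-\frac{q^2u}2\Big[\ell+\ln\frac\Lambda\mu+{\sum}'\ln\frac\Lambda k\Big]=-\frac{q^2u}2\Big[\ell-\frac1\epsilon+O(\epsilon)\Big].$$
Since $\dot u=-\epsilon u$, we have $-\dot Z_q/Z_q=q^2u/4+O(\epsilon^2)$.

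The vortex term is of order $Y^2\sim\epsilon$, so we may evaluate it at $\epsilon=0$ and $\kappa=2$. We map the complex plane $\zeta$ to a cylinder by $t+i\varphi=\ln[\zeta/(\zeta-R)]$. The pair weight (6) is conformally invariant, and the cutoff becomes $a=(\rho/R)(2\cosh t-2\cos\varphi)$. The integral over the relative position $(t',\varphi')$ of the pair is
$$\int_{t'^2+\varphi'^2>a^2}dt'd\varphi'\,\frac{1-\cos q\varphi'}{(2\cosh t'-2\cos\varphi')^2}=\frac{\pi q^2}2\Big[\ln\frac1a+c_q\Big],\tag{23}$$
$$c_q=1-\gamma-\psi(q/2)-1/q ,$$
where $\psi$ is the digamma function.

To derive Eq. (23), we use the complex beta integral
$$\int\frac{dt\,d\varphi\;e^{iq\varphi}}{(2\cosh t-2\cos\varphi)^{b}}=\pi\frac{\Gamma(1-b)}{\Gamma(b)}\,\frac{\Gamma(\frac{q+b}2)^2}{\Gamma(1+\frac{q-b}2)^2}.$$
At $b=2-\alpha$, its value at $q=0$ minus its value at $q$ is $\frac{\pi q^2}4(1/\alpha+2c_q)+O(\alpha)$. The excluded disk contributes $\frac{\pi q^2}4(1/\alpha+2\ln a)$. The difference is Eq. (23).

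The angular average of $\ln(1/a)$ is $\ell-|t|$. Integrating over $\varphi$ and over $|t|<\ell$, we get
$$\ln G_q=2\ln Z_q-\frac{q^2u}2\ell-\frac{q^2Y^2}4(\ell^2+2c_q\ell+\mathrm{const}).$$
In the plane this cannot depend on $\rho$. With $\dot\ell=-1$ and $\dot u=Y^2$, it follows that $-\dot Z_q/Z_q=\frac{q^2}4(u+c_qY^2)$. At the fixed point (20), therefore,
$$\Delta_q=\frac{q^2}8\Big\{1+\epsilon\Big[\frac\sigma2+\frac54-\gamma-\psi\Big(\frac q2\Big)-\frac1q+O(\sigma^{-2})\Big]\Big\}.\tag{24}$$

The relation $\eta=2\Delta_1-\epsilon$ gives Eq. (4). Setting $q=2$ and comparing with Eq. (21), we also find
$$\frac\omega\nu=\frac{2(d-2)}{\Delta_2}+O\Big(\frac{\epsilon^2}{\ln(1/\epsilon)}\Big).\tag{25}$$
Finally, $\Delta_6=\frac92+\epsilon(\frac94\sigma-\frac{15}8+\dots)$ exceeds $d$. The sixfold anisotropy of the triangular antiferromagnet studied in Ref. [1] is thus irrelevant at this fixed point.

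### C. Checks

*The Ising interface.* Repeat Sec. II B with $\kappa=0$ and $n=1$, using Eq. (10). With $\ln Y=-\sigma+\frac12\ln\sigma+\mathrm{const}$, the same steps give
$$\dot Y/Y=1+\epsilon\Big[\frac12-\sigma-\frac1{4\sigma}+O(\sigma^{-2})\Big].$$
The fixed point is $\sigma=1/\epsilon+\frac12+O(\epsilon)$. Its eigenvalue is
$$\epsilon\,\frac{1-1/(4\sigma^2)}{1-1/(2\sigma)}=\epsilon+\frac{\epsilon^2}2-\frac{\epsilon^3}4+\dots$$
Hence $\nu=1/\epsilon-1/2+\epsilon/2+\dots$. These are the first three terms of the known $1+\epsilon$ expansion [9,10].

*Large charge.* Conformal invariance in $d$ dimensions requires $\Delta_q\propto q^{d/(d-1)}=q^2(1-\epsilon\ln q+\dots)$ at large $q$ [18]. Since $c_q\simeq-\ln q$, Sec. III B gives $\Delta_q\propto q^2(1-\kappa Y^2\ln q)$. The two agree exactly when $\kappa Y^2=\epsilon$. This confirms the value of $w_*$ in Eq. (20) independently of the $\epsilon$ term in the stiffness equation.

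## IV. Summary and discussions

We derived the RG flow of the XY model in $d=2+\epsilon$ from finite-size scaling on a slab. In this geometry the planar Coulomb gas appears without treating a bulk vortex as a point. The exponents $1/\nu$ and $\omega$ follow through order $\epsilon^{3/2}$, with three terms of the logarithmic series at each of the two subleading orders. The exponent $\eta$ and all $\Delta_q$ follow through order $\epsilon$, including the constant terms. No parameter is fitted.

The expansion is asymptotic, and its numerical range is narrow. Equation (1) has a root only for $\epsilon\lesssim0.058$. At $\epsilon=0.01$ it gives $\sigma\approx2.97$, $1/\nu\approx0.195$ and $\eta\approx0.248$. We make no claim to improve the numerical values near $d=3$.

The steep rise of $1/\nu$ seen in Ref. [1] agrees qualitatively with Eq. (22). However, the value $1/\nu=0.804$ reported there at $d_{\rm eff}=2.07$ is well above the leading term $2\sqrt\epsilon\approx0.53$. Finite-size corrections are a likely cause, because they decay only as $L^{-\omega}$ with $\omega\simeq2\sqrt\epsilon$.

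We have identified the continuation of Eq. (5) with the XY universality class, as the interface model is identified with the Ising class near $d=1$. Neither identification has been proved; Ref. [19] discusses the limitations of interface models. Equations (3) and (25) offer a test for methods that start from the $\phi^4$ theory or from the conformal bootstrap. In particular, we find $(\omega-1/\nu)/(d-2)\to1$ as $d\to2$, whereas a flow analytic in the fugacity gives the limit 2.
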